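# Scaling of Particle Trajectories on a Lattice: The Crossover Exponent of the Partially Occupied Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

The trajectories of a particle moving among fixed random rotators on the square lattice are studied near full occupation. For the approach to the critical point along $C_R=C_L$, Cao and Cohen obtained numerically a new exponent $\sigma'=1.6\pm0.3$. Here this crossover is located rigorously, up to constant factors. Let $\chi_\epsilon(n)$ be the mean trajectory length, truncated at $n$, at vacancy concentration $\epsilon$. It is proved that $\partial_\epsilon\chi_\epsilon(n)\asymp\chi_0(n)^2$ throughout the region $\epsilon\chi_0(n)\le c$. Hence $\sigma'$ is not an independent exponent: $\sigma'=3-\tau$, which is $6/7$ for $\tau=15/7$. Vacancies at first lengthen the trajectories. Exponential trapping is also proved outside a window which, with the percolation values of the exponents, is $|C_R-C_L|\le\epsilon^{1/2-o(1)}$.

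## 1 Introduction

Cao and Cohen$^{(1)}$ simulated the closed trajectories of several Lorentz lattice gases near criticality. We consider their rotator model on $\mathbb Z^2$. Each site independently carries a right rotator, a left rotator or nothing, with probabilities $C_R$, $C_L$ and $\epsilon=1-C$, where $C=C_R+C_L$. The particle turns by $90^\circ$ at a rotator and goes straight through a vacancy. Let $S\le\infty$ be the time at which it returns to its initial directed bond, and let $n_S$ be the distribution of $S$.

For $C=1$ the trajectories are percolation hulls, and at $C_R=C_L=1/2$ one has $n_S\sim S^{-\tau+1}$ with $\tau=15/7$ $^{(2,3)}$. For $C<1$ trajectories can cross and this mapping is lost. On the line $C_R=C_L$, the data of Ref. 1 were fitted to
$$n_S=S^{-\tau+1}f'(\epsilon S^{\sigma'}),\tag{1}$$
with $\sigma'=1.6\pm0.3$ and a decreasing exponential $f'$. The origin of this exponent was left open, and we know of no later determination. A trajectory of length $S\ll1/\epsilon$ rarely meets a vacancy, so $\sigma'\le1$ is easy to see. The problem is to find the true value.

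We work with the truncated first moment
$$\chi_\epsilon(n)=\langle\min(S,n)\rangle .$$
Let $\pi(r)$ be the two-arm probability to distance $r$ for critical bond percolation on the square lattice, and put $m(r)=r^2\pi(r)^2$. Positive constants are denoted by $c$ and $K$ and may change from line to line. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to such constants.

**Theorem 1.** *Let $C_R=C_L$. For all large $n$ and all $0\le\epsilon\le c/\chi_0(n)$,*
$$c\,\chi_0(n)^2\le\partial_\epsilon\chi_\epsilon(n)\le K\chi_0(n)^2,\qquad\text{hence}\qquad\frac{\chi_\epsilon(n)}{\chi_0(n)}-1\asymp\epsilon\chi_0(n).\tag{2}$$
*Moreover $\chi_0(n)\asymp m(R)$, where $R$ is the least integer with $R^2\pi(R)\ge n$.*

The estimate holds up to the point where the relative change is of order one, so it fixes $\sigma'$. To state this, we take the summed form of Eq. (1) as the definition of the exponent.

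**Corollary.** *Suppose that $\sigma'>0$ and $\chi_\epsilon(n)/\chi_0(n)-\Phi(\epsilon n^{\sigma'})\to0$ as $n\to\infty$, uniformly for bounded $\epsilon n^{\sigma'}$, with $\Phi$ continuous and not constant. Then $\chi_0(n)\asymp n^{\sigma'}$, that is, $\sigma'=3-\tau$.*

Indeed, $\Phi(0)=1$. If $\chi_0(n)/n^{\sigma'}\to0$ along a subsequence, Eq. (2) gives $\Phi\equiv1$. If the ratio tends to infinity along a subsequence, Eq. (2) at $\epsilon=c/\chi_0(n)$ contradicts $\Phi(0)=1$.

The same estimates apply off the symmetric line. Let $p=C_R/C$, and let $L(p)$ be the correlation length of bond percolation with parameter $p$.

**Theorem 2.** *If $p\in[\frac14,\frac34]$, $p\ne\frac12$ and $\epsilon\,m(L(p))\le c$, then $\mathbb P(S>n)\le Ke^{-cn/L(p)^2}$ for all $n$.*

Neither theorem uses conformal invariance, which is needed only for numerical values. The exponents
$$\pi(r)=r^{-1/4+o(1)},\qquad L(p)=|p-\tfrac12|^{-4/3+o(1)}\tag{3}$$
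were proved for the triangular lattice by Smirnov and Werner$^{(4)}$. For square bond percolation they are obtained in a recent preprint$^{(5)}$. They give $\chi_0(n)=n^{6/7+o(1)}$, so that
$$\sigma'=6/7,$$
and they turn the condition of Theorem 2 into $\epsilon\le|C_R-C_L|^{2+o(1)}$.

The mechanism is that the full lattice carries two families of hulls, which vacancies couple. Chalker, Ortuño and Somoza$^{(6)}$ studied numerically two *independent* layers of hulls with a weak coupling. They explained the phase boundary by estimating the chance that two large hulls are coupled, and that power counting is the one behind our exponent. In the rotator model, however, each layer determines the other, so this dependence must be controlled as well.

For this we use noise sensitivity$^{(7,8)}$, thin strips as in Ref. 9, a local modification of the Aizenman–Grimmett type$^{(10)}$, and a variance estimate modelled on quenched Voronoi percolation$^{(11)}$. Arm events of correlated configurations were treated by other methods in Ref. 12. Our handling of the vacancies follows Kesten's stability argument$^{(13)}$.

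The paper is arranged as follows. Section 2 shows that, on the full lattice, two-arm events in the two layers are independent up to constants. Section 3 adds the vacancies and proves both theorems. Section 4 discusses the results.

## 2 Critical region for the rotator model on the fully occupied lattice

### 2.1 The two layers

In this section $\epsilon=0$. Write $\omega_v=+1$ for a right rotator and $\omega_v=-1$ for a left rotator. Until Section 3.4 the two signs are equally likely.

Colour the faces of $\mathbb Z^2$ like a chessboard, and join faces of equal colour that share a corner. This gives two dual square lattices, $\mathbb L_1\ni(\frac12,\frac12)$ and $\mathbb L_2$. Every site lies on one edge of each. A directed bond belongs to *layer* $a$ if the face on its left is in $\mathbb L_a$. Turning preserves the layer and going straight changes it.

In layer $a$, a *$+$ path* is a path of $\mathbb L_a$ through $+$ sites, and a *$-$ path* is a path of the other lattice through $-$ sites. These are the open and dual paths of critical bond percolation. The faces on the left of a trajectory form a $+$ path, and those on its right form a $-$ path. With corners rounded, the trajectories of a layer are disjoint simple loops, which no $+$ or $-$ path of that layer crosses. The Jordan curve theorem therefore gives:

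$(*)$ Two bonds of one layer lie on the same trajectory if their left faces are joined by a $+$ path and their right faces by a $-$ path.

### 2.2 Known estimates

Distances are measured in the maximum norm. Let $\Lambda_r(y)$ be the box of radius $r$ about $y$, let $\partial\Lambda_r(y)$ be the corresponding sphere, and let $A_y(r,s)=\{z:r<|z-y|<s\}$. We omit $y$ when it is the origin. Radii are rounded to integers where necessary.

An *arm* is a $+$ or $-$ path through sites of an annulus, joining faces that touch its two bounding spheres. Let $\pi(r,s)$ be the probability that a given layer has a $+$ arm and a $-$ arm in $A(r,s)$, with $\pi(r,s)=1$ if the annulus is empty. Thus $\pi(s)=\pi(0,s)$. Define $\pi_4$ likewise for four disjoint alternating arms.

Let $\mathcal G^a_\kappa(r,s)$ be the two-arm event of layer $a$ with a further restriction. Within the shells $A(r,\kappa r)$ and $A(s/\kappa,s)$, the $+$ arm uses only sites of the upper cone $z_2>2|z_1|$, and the $-$ arm only sites of the opposite cone.

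Besides the Harris inequality and the Russo–Seymour–Welsh (RSW) bounds, we use the following facts, for $1\le r\le u\le s$.

* **(P1)** $\pi(r,s)\asymp\pi(r,u)\pi(u,s)$. Also $\mathbb P(\mathcal G^a_{16}(r,s))\gtrsim\pi(r,s)$ for large $r$ and $s\ge2^{10}r$. These are quasi-multiplicativity and separation of arms$^{(13-15)}$.
* **(P2)** One arm crosses $A(r,s)$ with probability $\lesssim(r/s)^c$. Reimer's inequality gives $\pi_4\le\pi^2$ and, since the five-arm exponent is 2 $^{(15)}$, also $\pi(r,s)\gtrsim(r/s)^{1-c}$.
* **(P3)** $\pi_4(r,s)\lesssim(r/s)^{1+c}$ (Garban, Appendix B of Ref. 9).
* **(P4)** $\pi(s)\ge s^{-1/2-o(1)}$ $^{(15)}$.

From (P1) and (P2),
$$m(r)\lesssim(r/s)^c\,m(s),\quad\sum_{d\le s}\pi(d)\lesssim s\pi(s),\quad\sum_{z\in\Lambda_s}\pi(|z|)^k\lesssim s^2\pi(s)^k\quad(k=1,2).\tag{4}$$
From (P3) and (P4),
$$\pi_4(0,s)/\pi(s)^2\to0.\tag{5}$$

### 2.3 Decoupling the layers on one scale

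Let $\omega'$ be an independent copy of $\omega$, and let $\omega^X$ equal $\omega'$ on the set $X$ and $\omega$ elsewhere. For a power of two $\lambda$, put
$$Q_\lambda=[-\lambda,\lambda-1]^2,\qquad D=Q_{2\lambda}\setminus Q_\lambda,\qquad\hat D=A(\lambda/2,4\lambda).$$

Let $F_a=F_a^+F_a^-$ for $a=1,2$. Here $F_a^\pm$ is the indicator that two given sets of faces are joined by a $\pm$ path of layer $a$ within a given finite set of sites. We require that the end sets lie outside $\hat D$ and that the allowed sites include $\hat D$.

**Lemma 1.** *Let $X$ be disjoint from $D$. Conditionally on $\omega$ and $\omega'$ outside $\hat D$, the means of $F_1(\omega)F_2(\omega^X)$ and $F_1(\omega)F_2(\omega^{X\cup D})$ differ by at most $K\lambda^{-c}$.*

*Proof.* We may take $\lambda$ large.

*(a) A buffer.* Let $w=\sqrt\lambda$, and let $\Sigma$ consist of the sites outside $D$ within distance $w$ of $D$. Cover $\Sigma$ by $O(\lambda/w)$ boxes of side $w$ and resample it one box at a time. A box can change $F_2^\pm$ only if four alternating arms join it to distance $\lambda/4$. By (P3), resampling $\Sigma$ changes $F_2$ with probability $\lesssim(\lambda/w)(w/\lambda)^{1+c}$.

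We may therefore assume $\Sigma\subset X$. Condition on everything outside $D\cup\Sigma$, and on the signs that $F_1$ reads in $\Sigma$. The difference to be bounded is then $\mathrm{Cov}(F_1,F_2)$. Here $F_1$ is a function of the signs in $D$, and $F_2$ is a function of the same signs and of independent signs in $\Sigma$. We denote all these signs by $\omega$.

*(b) Signs that layer 1 cannot see.* Tile $D$ by the blocks $B=\{2i,2i+1\}\times\{2j,2j+1\}$. The four sites of $B$ carry the four edges at a vertex of $\mathbb L_1$, and also the four edges of a plaquette of $\mathbb L_2$. Let $v_B$ be the lower left site. Call $B$ *free* if its other three sites are $-$.

If $B$ is free, $F_1$ does not depend on $\omega_{v_B}$. For $+$ paths of layer 1 the edge through $v_B$ is a dead end, and for $-$ paths its endpoints are already joined around the plaquette.

Let $Z$ record all signs in $D$, except $\omega_{v_B}$ for the free blocks. Then $F_1$ is a function of $Z$. With $G=\mathbb E(F_2\mid Z)$ we get $|\mathrm{Cov}(F_1,F_2)|\le(\mathrm{Var}\,G)^{1/2}$.

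Expand $G=\sum_{T\subset D}\hat G(T)\omega_T$, where $\omega_T=\prod_{v\in T}\omega_v$. Let $\beta(T)$ be the number of blocks that meet $T$. We bound the small and the large values of $\beta$ separately.

*(c) Small $\beta$.* Determine $F_2^+$ and $F_2^-$ by exploring the clusters of one end set. A site of $D$ is examined only if an arm starts next to it and reaches distance $w-2$. This has probability at most $\delta=K\lambda^{-c}$. The Schramm–Steif argument$^{(8)}$ gives
$$\sum_{T\subset D,\ |T|=j}\hat F_2(T)^2\le j\delta .$$

We recall that argument, since sites of $\Sigma$ may be examined often. Let $g$ be the part of the expansion of $F_2$ indexed by these $T$, and let $\mathcal F$ be the information found. Given $\mathcal F$, $g$ is a polynomial in the unexamined signs, in which each wholly unexamined $T$ keeps its coefficient. Parseval's identity gives $\mathbb E[\mathbb E(g\mid\mathcal F)^2]\le j\delta\|g\|_2^2$. Hence $\|g\|_2^2=\mathbb E[F_2\,\mathbb E(g\mid\mathcal F)]\le\sqrt{j\delta}\,\|g\|_2$, as required.

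Conditioning on $Z$ annihilates $\omega_T$ for $T\not\subset D$. On $D$ it acts on each block separately and preserves means. It therefore contracts the span of the $\omega_T$ that meet exactly a given set of blocks, and
$$\sum_{1\le\beta(T)\le k}\hat G(T)^2\le\sum_{j\le4k}j\delta\le16k^2\delta.\tag{6}$$

*(d) Large $\beta$.* Let $h$ be $F_2^+$ or $F_2^-$, and call an edge open if the paths of $h$ can use it. Put
$$q_B=\mathbb P(B\text{ is pivotal for }h\mid Z),\qquad I_B=\mathbf 1\{B\text{ free}\}\,\mathbb P(v_B\text{ is pivotal for }h\mid Z).$$
Given $Z$, the unrecorded signs are independent and fair. As $h$ is monotone, $I_B=2|\mathbb E(h\omega_{v_B}\mid Z)|$ for free $B$. Bessel's inequality gives $\sum_BI_B^2\le1$.

Let $\hat B\subset D\cup\Sigma$ be the union of the blocks within distance 10 of $B$. We claim that if $B$ is pivotal, the signs in $\hat B$ can be changed so that $B$ is free and $v_B$ is pivotal.

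On the lattice of $h$, choose coordinates in which the edge through $v_B$ joins $(0,0)$ to $(1,0)$. For $F_2^+$, being free means that the other three edges of a plaquette are closed. For $F_2^-$, it means that the other three edges at an endpoint, say $(0,0)$, are open.

Close the edges of $B$. The two end sets are now disconnected, but each has an open path to the square $[-2,2]^2$. Stop these paths at their first vertices $b,b'$ in the square, which are distinct. Then make the following changes.

1. Close every edge touching the square, except the last edges of these two paths.
2. Open two vertex-disjoint arcs of the boundary cycle of the square, joining $\{b,b'\}$ to $\{(-2,0),(2,0)\}$. Such arcs exist by Menger's theorem.
3. Open the segment from $(-2,0)$ to $(2,0)$. For $F_2^-$, also open the two vertical edges at $(0,0)$.

Now $B$ is free and $v_B$ is pivotal, which proves the claim.

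Let $\zeta$ range over the configurations on $\hat B$ in which $B$ is free. Let $p_\zeta$ be the probability, given $Z$, that $v_B$ is pivotal once $\zeta$ has been imposed. It depends only on the part of $Z$ outside $\hat B$. The claim gives $q_B\le\sum_\zeta p_\zeta$. Also
$$I_B\ge\mathbb P(\omega|_{\hat B}=\zeta\mid Z)\,p_\zeta,$$
and the two factors are independent. Thus $\mathbb EI_B^2\ge4^{-|\hat B|}\mathbb Ep_\zeta^2$, and so $\sum_B\mathbb Eq_B^2\le K$.

Changing the signs in $B$ changes $G$ by at most the sum of the two values of $q_B$, for $F_2^+$ and $F_2^-$. Writing $\mathrm{Var}_B$ for the variance over these signs, we get
$$\sum_T\beta(T)\hat G(T)^2=\sum_B\mathbb E\,\mathrm{Var}_BG\le K.$$
With Eq. (6), $\mathrm{Var}\,G\le16k^2\delta+K/k$. Take $k=\lceil\delta^{-1/3}\rceil$. ∎

### 2.4 Arms in both layers

Let $\Pi(r,s)$ be the probability that both layers have two arms in $A(r,s)$.

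**Lemma 2.** *We have $\Pi(r,s)\lesssim\pi(r,s)^2$ for $0\le r\le s$. There is also a fixed $r_0$ such that, for all powers of two $s\ge2^{10}r_0$,*
$$\mathbb P\big(\mathcal G^1_2(r_0,s)\cap\mathcal G^2_2(r_0,s)\big)\gtrsim\pi(s)^2.$$

*Proof.* Let $r$ and $s\ge2^{10}r$ be powers of two. Let $F_a$ indicate either the plain two-arm event of layer $a$ or $\mathcal G_2^a(r,s)$. Put
$$J(X)=\mathbb E[F_1(\omega)F_2(\omega^X)],\qquad X_\lambda=Q_{s/8}\setminus Q_\lambda.$$

We pass from $X_{s/8}=\emptyset$ to $X_{4r}$, applying Lemma 1 for each dyadic $\lambda$ with $4r\le\lambda\le s/16$. At step $\lambda$, both integrands vanish unless both layers have two arms in $A(r,\lambda/2)$ and in $A(4\lambda,s/8)$. These annuli lie outside $\hat D$. The two configurations agree in the first annulus and are independent in the second. Hence
$$|J(\emptyset)-J(X_{4r})|\lesssim\sum_\lambda\lambda^{-c}\,\Pi(r,\lambda/2)\,\pi(\lambda,s)^2.\tag{7}$$

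For the plain events, $J(X_{4r})\le\pi(4r,s/8)^2\le K_1\pi(r,s)^2$. Enlarge $K_1$ so that $\Pi(r,s)\le K_1\pi(r,s)^2$ holds trivially for $s<2^{10}r$. Suppose that $\Pi(r,s')\le2K_1\pi(r,s')^2$ for all dyadic $s'<s$. By (P1), the right side of Eq. (7) is then $\lesssim r^{-c}\pi(r,s)^2$. For all sufficiently large $r$ this closes the induction on $s$. Other radii follow from monotonicity and (P1).

For the cone events, bound $J(X_{4r})$ from below by replacing $\mathcal G_2^a$ with its subset $\mathcal G^a_{16}$. The sites of the annulus that have not been resampled all lie in the restricted shells. Both events are increasing in those of the upper cone, decreasing in those of the lower cone, and independent of the rest. Conditioning on the signs in $X_{4r}$ and applying the Harris inequality gives
$$J(X_{4r})\ge\mathbb P(\mathcal G^1_{16})\,\mathbb P(\mathcal G^2_{16})\gtrsim\pi(r,s)^2.$$
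The error in Eq. (7) is $\lesssim r^{-c}\pi(r,s)^2$, so it suffices to fix $r=r_0$ large. ∎

## 3 Critical region for the rotator model on the partially occupied lattice

### 3.1 Crossings of annuli

Write $\mathbb P_t$ for the law at vacancy concentration $t$, and $+,-,\circ$ for the three states of a site. We work on a torus whose side is even and much larger than $n$ and all radii used. This does not affect $\chi_t(n)$ or any local probability. The motion is then a permutation of a finite set of directed bonds.

Let $N_y(r,s)$ be the number of pieces of trajectory that run through $A_y(r,s)$ from the inner to the outer sphere. It depends only on the sites of the annulus, and it cannot decrease when we pass to a concentric subannulus. Since the motion is a bijection, it also equals the number of inward crossings.

Consider the hypothesis
$$(\mathrm H_s):\qquad\mathbb P_t\big(N(a,b)\ge k\big)\le K_*\,\pi(a,b)^k\quad\text{for }k=1,2,\ \ 0\le a\le b\le s,\ \ t\le\epsilon .$$
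At $t=0$, a crossing gives two arms in its layer. Two crossings give either four alternating arms in one layer or two arms in each layer. By (P2) and Lemma 2, the inequality therefore holds at $t=0$, for all radii, with some constant $K_0$.

A *pattern* is a bounded number of disjoint annuli $A_y(r,s)$, each with a demand $k\in\{1,2\}$. It *occurs* if $N_y(r,s)\ge k$ for each of them. Its *weight* is $W=\prod\pi(r,s)^k$, and $Y$ denotes its set of centres. Under $(\mathrm H_s)$, a pattern with radii at most $s$ has probability $\lesssim W$.

A pattern can be *punctured* at a site $v$. From each annulus with centre $y$, delete the radii between $|v-y|/2$ and $2|v-y|$. The new pattern is implied by the old one and has weight $\lesssim W$, by (P1). It avoids $\Lambda_u(v)$, where $u=\mathrm{dist}(v,Y)/4$. This gives the following rule.

$(**)$ If we require in addition that a trajectory join $v$ to $Y$, we may add $A_v(0,u)$ with demand 1. Up to a constant, this multiplies the weight by $\pi(\mathrm{dist}(v,Y))$.

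For a set of sites $\Gamma$, the *return map* sends each bond leaving $\Gamma$ to the bond on which its trajectory next arrives in $\Gamma$. A site is *pivotal* for an event if the event holds for some, but not all, of its three states.

**Lemma 3.** *Assume $(\mathrm H_s)$. Take a pattern of weight $W$, with radii at most $s$ and centres $0\in Y\subset\Lambda_{2s}$. Let $\Gamma$ be the union of $Y$ and at most two spheres about the origin. Let $\mathcal E$ be an event that implies the pattern and is determined by the return map and the states on $\Gamma$.*

*Suppose that every pivotal site $v$ lies in $\Lambda_{2s}$ and, for one of its states, on a trajectory reaching distance $\mathrm{dist}(v,Y)/4$ from $v$. Then, for $t\le\epsilon$,*
$$|\partial_t\mathbb P_t(\mathcal E)|\le K\,m(s)\,W,$$
*where $K$ depends only on $K_*$ and the number of annuli.*

*Proof.* By Russo's formula, the left side is at most $\sum_v\mathbb P_t(v\text{ is pivotal})$.

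Let $v\notin\Gamma$. Suppose that $j$ of the four trajectories leaving $v$ reach $\Gamma$ before returning to $v$. By bijectivity, exactly $j$ trajectories come from $\Gamma$ to $v$. If $j=0$, the return map does not depend on the state of $v$. The same is true if $j=1$, because the single arriving trajectory must eventually take the single exit. A pivotal site therefore has $j\ge2$.

Put $u=\mathrm{dist}(v,Y)/4$ and $d=\min(u,\mathrm{dist}(v,\Gamma))$. If $v$ is pivotal, the punctured pattern occurs, $N_v(0,d)\ge2$, and $N_v(d,u)\ge1$. (Demands on empty annuli are dropped, which covers $v\in\Gamma$.) These annuli are disjoint, so
$$\mathbb P_t(v\text{ is pivotal})\lesssim W\pi(d)^2\pi(d,u)\lesssim W\pi(d)\pi(u).$$

For dyadic $U$, there are $O(U^2)$ sites with $u\asymp U$. Only $O(U)$ of them lie at any given distance from a sphere. By Eq. (4), their total contribution is at most
$$KW\Big[U^2\pi(U)^2+U\pi(U)\sum_{d\le U}\pi(d)\Big]\lesssim W\,m(U).$$
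Summing over $U\lesssim s$ completes the proof. ∎

**Lemma 4.** *There are fixed $K_*$ and $c_1>0$ such that $(\mathrm H_s)$ holds whenever $\epsilon\,m(s)\le c_1$. In that case, for $2a+2<b\le s$ and $t\le\epsilon$,*
$$\big|\partial_t\mathbb P_t(N(a,b)\ge k)\big|\lesssim m(s)\,\pi(a,b)^k.\tag{8}$$

*Proof.* Enlarge $K_0$ so that the required bound is trivial for $b\le2a+2$, and put $K_*=2K_0$. We use induction on $b\le s$, assuming $(\mathrm H_{b-1})$.

Apply Lemma 3 to the event $\{N(a,b)\ge k\}$. Take the pattern $A(a,b-1)$ with demand $k$, and $\Gamma=\{0\}\cup\partial\Lambda_a\cup\partial\Lambda_b$. For one of its states, a pivotal site $v$ lies on a crossing. That crossing has diameter at least $b/2$, so it reaches distance $b/4\ge|v|/4$ from $v$.

Since $m(b-1)\lesssim m(s)$, we obtain Eq. (8) with a constant independent of $b$. Integration in $t$ gives $(\mathrm H_b)$ if $c_1$ is small enough. ∎

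### 3.2 The effect of one vacancy on the lengths

Let $e_1,\dots,e_4$ be the *excursions* from the origin: the four trajectories leaving it, each stopped at its first return. They do not depend on the state of the origin. Let $\ell_i$ be the length of $e_i$, let $\bar\ell_i=\min(\ell_i,n)$, and let $R_i$ be the greatest distance it reaches.

A state $\alpha$ of the origin joins the excursions into closed trajectories, and so divides them into classes $I$. With $\ell_I=\sum_{i\in I}\ell_i$, define
$$\Delta_\alpha=\sum_I\sum_{i\in I}\ell_i\,\big[\min(\ell_I,n)-\bar\ell_i\big].$$

The sum of $\min(S,n)$ over all initial bonds equals the sum of $\ell\min(\ell,n)$ over all closed trajectories, where $\ell$ is the length. There are four directed bonds per site, all equivalent by symmetry. Differentiating the product measure and using translation invariance gives
$$\partial_t\chi_t(n)=\tfrac14\,\mathbb E_t\big[\Delta_\circ-\tfrac12\Delta_+-\tfrac12\Delta_-\big].\tag{9}$$

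Every term of $\Delta_\alpha$ is nonnegative, and the term $i$ vanishes if $\ell_i\ge n$. Writing $i\sim_\alpha j$ for distinct members of one class, we have
$$0\le\Delta_\alpha\le\sum_{i\sim_\alpha j}\bar\ell_i\bar\ell_j,\qquad\Delta_\alpha\ge\ell_i\ell_j\quad\text{if }i\sim_\alpha j\text{ and }\ell_i+\ell_j\le n.\tag{10}$$

Let $V_i(a)$ be the number of steps of $e_i$ that start in $\Lambda_a$. Under $(\mathrm H_s)$, for $i\ne j$ and $a,b\le s$,
$$\begin{aligned}\mathbb P_t(R_i\ge a,\ R_j\ge b)&\lesssim\pi(a)\pi(b),\\ \mathbb E_t[V_i(a);\,R_j\ge b]&\lesssim m(a)\pi(b),\\ \mathbb E_t[V_i(a)V_j(b)]&\lesssim m(a)m(b).\end{aligned}\tag{11}$$

For the first bound, with $a\le b$, use demand 2 on $A(0,a)$ and demand 1 on $A(a,b)$. Applying $(**)$ once and twice to this pattern gives
$$\mathbb P_t(x\in e_i,\ R_j\ge b)\lesssim\pi(|x|)^2\pi(b),$$
$$\mathbb P_t(x\in e_i,\ y\in e_j)\lesssim\pi(|x|)^2\,\pi(|y|)\,\pi\big(\min(|y|,|x-y|)\big).$$
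The other two bounds follow by summation and Eq. (4). In the sum over $y$, use $\pi(|y|)\le\pi(|x-y|)$ when $|x-y|<|y|$.

The definition of $R$ gives $n\asymp R^2\pi(R)$, so $n\pi(R)\asymp m(R)$. Also $\bar\ell_i\le V_i(R)+n\mathbf 1\{R_i\ge R\}$. Equation (11) therefore yields
$$\mathbb E_t\bar\ell_i\lesssim m(R),\qquad\mathbb E_t[\bar\ell_i\bar\ell_j]\lesssim m(R)^2,\qquad\mathbb E_t[\bar\ell_i\bar\ell_j;\,R_i<a]\lesssim m(a)m(R).\tag{12}$$
By Eqs. (9), (10) and (12), $\chi_0(n)\lesssim m(R)$ and $\partial_t\chi_t(n)\lesssim m(R)^2$.

### 3.3 The line $C_R=C_L$

To prove Theorem 1 it remains to establish the two lower bounds. All radii below are at most a fixed multiple of $R$. Lemma 4 therefore applies once $\epsilon\,m(R)$ is small enough.

**The gain from joining the layers.** Let $e$ be the excursion that starts eastward and $e'$ the one that ends eastward, with lengths $\ell$ and $\ell'$. A vacancy at the origin puts them on the same trajectory.

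Let $r$ be a power of two in $[\theta R/2,\theta R]$, where the small constant $\theta$ will be fixed shortly. Take sites $x$ and $x'$ within $r/20$ of $(4r,0)$ and $(-4r,0)$, respectively. Let $\mathcal H=\mathcal H(x,x')$ be the event that $e\ne e'$, that $e$ visits $x$, that $e'$ visits $x'$, and that neither reaches $\partial\Lambda_{30r}$. We first show that
$$\mathbb P_0(\mathcal H)\gtrsim\pi(r)^4.\tag{13}$$

Impose the following conditions.

1. With radii $r_0$ and $r$, the event $\mathcal G_2^1\cap\mathcal G_2^2$ occurs around $0$, $\mathcal G^1_2$ occurs around $x$, and $\mathcal G_2^2$ occurs around $x'$.
2. In $\Lambda_{r_0}(y)$, for $y=0,x,x'$, all sites higher than $y$ are $+$ and all sites lower than $y$ are $-$.
3. In both layers, a $+$ path crosses $[-6r,6r]\times[0.6r,0.9r]$ horizontally, and a $-$ path crosses $[-6r,6r]\times[-0.9r,-0.6r]$ horizontally.
4. In both layers, a $+$ circuit in $A(10r,20r)$ surrounds the origin.

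Condition 1 has probability $\gtrsim\pi(r)^4$, by Lemma 2 and (P1). Because of the cone restriction, it is increasing in the signs of the upper rectangle and decreasing in those of the lower one. Conditioning on all other signs, the Harris inequality and RSW show that condition 3 costs only a constant factor. Conditions 2 and 4 are independent of these and have probabilities bounded below.

Every $+$ arm meets the upper crossing of its layer, and every $-$ arm meets the lower one. In layer 1, the faces $(\frac12,\pm\frac12)$ are thus joined by $\pm$ paths to the left and right faces of an eastward bond at $x$. These paths avoid the origin. Place at the origin the rotator that closes $e$ on itself. Then $(*)$ shows that $e$ visits $x$.

The same argument in layer 2, with the faces $(-\frac12,\pm\frac12)$, shows that $e'$ visits $x'$. The two excursions lie in different layers, and the circuits confine them. This proves Eq. (13).

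The event $\mathcal H$ implies the pattern with demand 2 on $A(0,r)$ and demand 1 on $A_x(0,r)$ and $A_{x'}(0,r)$. Its weight is $\pi(r)^4$. A pivotal site lies on $e$ or $e'$ in a configuration where $\mathcal H$ holds. Lemma 3, with $\Gamma=\{0,x,x'\}\cup\partial\Lambda_{30r}$, gives
$$|\mathbb P_t(\mathcal H)-\mathbb P_0(\mathcal H)|\lesssim t\,m(r)\,\pi(r)^4.$$
Summing $(**)$ over the visited sites gives
$$\mathbb E_t[\ell+\ell';\mathcal H]\lesssim r^2\pi(r)\,\pi(r)^4\lesssim\theta n\,\pi(r)^4.$$
By Markov's inequality,
$$\mathbb P_t(\mathcal H,\ \ell+\ell'\le n)\ge\big(c-Kt\,m(r)-K\theta\big)\pi(r)^4.$$

Fix $\theta$ small and sum over the $\asymp r^4$ pairs $(x,x')$. At most $\ell\ell'$ of the events $\mathcal H(x,x')$ occur at once. By Eq. (10), there is a constant $c_2>0$ such that
$$\mathbb E_t\Delta_\circ\ge c_2\,m(R)^2\tag{14}$$
whenever $n$ is large and $t\,m(R)$ is small.

Omitting $x'$ and layer 2 from this argument, at $t=0$, gives $\mathbb P_0(x\in e,\ \ell\le n)\gtrsim\pi(r)^2$. Summation over $x$ yields $\chi_0(n)\gtrsim m(R)$. Hence $\chi_0(n)\asymp m(R)$.

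**The loss from removing a rotator.** Fix $\alpha=\pm$ and $i\ne j$. Put $r_-=R/M$ and $r_+=M'R$, with large constants $M$ and $M'$. We split $\mathbb E_t[\bar\ell_i\bar\ell_j;\,i\sim_\alpha j]$ into three parts.

(i) Suppose that $R_i<r_-$ or $R_j<r_-$. By Eqs. (12) and (4), this part is $\lesssim M^{-c}m(R)^2$.

(ii) Suppose that $R_i,R_j\ge r_-$ and that some excursion reaches distance $r_+$. Then two distinct excursions reach $r_-$ and $r_+$, respectively. By Eq. (11), this part is
$$\lesssim n^2\pi(r_-)\pi(r_+)\lesssim M(M')^{-c}\,m(R)^2.$$

(iii) What remains is the event $\mathcal E$ that $i\sim_\alpha j$, that $R_i,R_j\ge r_-$, and that no excursion reaches $r_+$. At $t=0$, rotators preserve layers, so $e_i$ and $e_j$ are in the same layer. Therefore $\mathbb P_0(\mathcal E)\le2\pi_4(0,r_-)$.

Apply Lemma 3 with demand 2 on $A(0,r_-)$ and $\Gamma=\{0\}\cup\partial\Lambda_{r_-}\cup\partial\Lambda_{r_+}$. Pivotal sites again lie on excursions, so its hypotheses hold. This part is then at most
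$$n^2\,\mathbb P_t(\mathcal E)\le K_{M,M'}\Big[\frac{\pi_4(0,r_-)}{\pi(r_-)^2}+t\,m(R)\Big]m(R)^2.$$

Choose first $M$ large and then $M'$ large. Next take $n$ large, using Eq. (5), and $t\,m(R)$ small. The three parts can thus be made arbitrarily small multiples of $m(R)^2$. By Eq. (10), we may arrange that $\mathbb E_t\Delta_\pm\le\frac12c_2\,m(R)^2$.

Equations (9) and (14) now give $\partial_t\chi_t(n)\ge\frac18c_2\,m(R)^2$. This proves Theorem 1. ∎

### 3.4 The region $C_R\ne C_L$

Now let a rotator be $+$ with probability $p\in[\frac14,\frac34]$, $p\ne\frac12$, and write $L=L(p)$. We use two near-critical facts$^{(13,14)}$, both uniform in $p$.

* The probability that an arm of the subcritical sign crosses $A(ML,3ML)$ tends to zero as $M\to\infty$.
* For fixed $M$ and radii up to $3ML$, the one-, two- and four-arm probabilities are comparable with their critical values.

By the second fact, the arm bounds used in Lemma 1, in the upper bound of Lemma 2, and in Lemmas 3 and 4 remain valid at these radii. The constants now depend on $M$. Those proofs used fairness of the signs in three other places, which change as follows.

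* In the Fourier expansions and in Bessel's inequality, $\omega_v$ is replaced by its centred and normalized version.
* A prescribed configuration on $\hat B$ has probability at least $4^{-|\hat B|}$.
* In Russo's formula, the two rotators have weights $p$ and $1-p$.

Only constants are affected. With $s=ML$, Eq. (8) therefore gives
$$\mathbb P_\epsilon\big(N(s,3s)\ge1\big)\le\mathbb P_0\big(N(s,3s)\ge1\big)+K_M\,\epsilon\,m(L),$$
provided $\epsilon\,m(L)$ is small. At $\epsilon=0$ a crossing requires an arm of each sign. Choosing $M$ large and then $\epsilon\,m(L)$ small makes the right side as small as we wish.

Return to the plane, and call $y\in s\mathbb Z^2$ *bad* if $N_y(s,3s)\ge1$. These events have a bounded range of dependence on $s\mathbb Z^2$ and small probability. By the Peierls argument, the bad cluster of the origin has at least $k$ points with probability at most $e^{-k}$.

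If the trajectory from the origin has diameter greater than $6s$, every box $\Lambda_s(y)$ that it visits is bad. These boxes form a connected set, and each contains $O(s^2)$ directed bonds. A trajectory of smaller diameter has length $O(s^2)$. Hence $\mathbb P(S>Ks^2k)\le e^{-k}$ for all $k\ge1$, which is Theorem 2. ∎

## 4 Conclusion

Some comments on these results follow. They are compared with Ref. 1 in Table I.

1. Vacancies change the mean truncated length by a fixed fraction when $\epsilon\chi_0(n)\asymp1$. With Eq. (3), this corresponds to lengths $\epsilon^{-7/6+o(1)}$ and radii $\epsilon^{-2/3+o(1)}$. Without Eq. (3), (P2) and (P4) still confine the exponent of the Corollary to $2/3\le\sigma'<1$.

2. Taking the largest $n$ allowed in Theorem 1 gives $\langle S\rangle\gtrsim1/\epsilon$ on the line $C_R=C_L$. If $\langle S\rangle\sim\epsilon^{-\gamma'}$, then $\gamma'\ge1$. The scaling relation $\gamma'=(3-\tau)/\sigma'$ of Ref. 1 would give equality.

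3. A decreasing $f'$ in Eq. (1) would make $\chi_\epsilon(n)$ decrease with $\epsilon$, whereas it increases. Nor can the far tail be super-exponential. A rectangle of unit width, with right rotators at its corners and vacancies along its sides, gives $n_S\ge C_R^4\epsilon^{S-4}$ for even $S\ge4$. At $\epsilon=0.01$ the fitted function of Ref. 1 decays only near $S=10^6$, while $\epsilon^{-7/6}$ is about 200. This suggests that the fit describes trapping far beyond the crossover.

4. We have not proved that $f'$ or $\Phi$ exists, nor that trajectories on the line $C_R=C_L$ are eventually trapped. With Eq. (3), Theorem 2 confines the critical lines of Cohen and Wang$^{(2)}$ to $|C_R-C_L|\le\epsilon^{1/2-o(1)}$ near full occupation. We expect this exponent to be sharp, as found for the bilayer of Ref. 6, but we have proved only this one side.

5. On the triangular lattice, neither a rotator nor a vacancy takes the velocity out of its class of three directions. Vacancies thus couple no second layer. This offers a heuristic reason why no exponent $\sigma'$ was seen there.

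## References

1. M.-S. Cao and E. G. D. Cohen, *Scaling of particle trajectories on a lattice II: the critical region*, arXiv preprint (August 1996).
2. E. G. D. Cohen and F. Wang, J. Stat. Phys. **81**, 445 (1995).
3. H. Saleur and B. Duplantier, Phys. Rev. Lett. **58**, 2325 (1987).
4. S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
5. OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (2026), github.com/openai/math, Section 1.4.
6. J. T. Chalker, M. Ortuño and A. M. Somoza, Phys. Rev. B **83**, 115317 (2011), arXiv:1101.5921.
7. I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999).
8. O. Schramm and J. E. Steif, Ann. Math. **171**, 619 (2010).
9. O. Schramm and S. Smirnov, with an appendix by C. Garban, Ann. Probab. **39**, 1768 (2011).
10. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
11. D. Ahlberg, S. Griffiths, R. Morris and V. Tassion, Adv. Math. **286**, 889 (2016).
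12. V. Tassion and H. Vanneuville, arXiv:2011.04572; R. R. Radhakrishnan and V. Tassion, arXiv:2410.23250.
13. H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
14. P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
15. H. Duminil-Copin, I. Manolescu and V. Tassion, Probab. Theory Relat. Fields **181**, 401 (2021), arXiv:2007.14707.

**Table I: The partially occupied square lattice near $C_R=C_L=1/2$**

| Quantity | Ref. 1 (numerical) | This paper | With Eq. (3) |
|---|---|---|---|
| $\sigma'$ | $1.6\pm0.3$ | $3-\tau$ | $6/7$ |
| $\chi_\epsilon(n)/\chi_0(n)-1$, small $\epsilon$ | negative, from the fit | $\asymp\epsilon\chi_0(n)$ | $\epsilon\,n^{6/7+o(1)}$ |
| $\gamma'$ | $0.54$ | $\ge1$ | $\ge1$ |
| Region of exponential trapping | not quantified | $\epsilon\,m(L(p))\le c$ | $\epsilon\le\lvert C_R-C_L\rvert^{2+o(1)}$ |
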